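# The Full Algebra of Master Symmetries of the Semi-Infinite Ablowitz–Ladik Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haine and Vanderstichelen [*SIGMA* **9** (2013), 079] found a centerless Virasoro algebra of master symmetries of degree one for the semi-infinite Ablowitz–Ladik (AL) hierarchy. We determine all its master symmetries, of every degree. They form the centerless $W_{1+\infty}$ algebra of differential operators on the circle, taken modulo constants. Each has a Lax pair on the CMV matrices and acts bilinearly on the tau-functions through a vertex operator. The Virasoro fields and the AL flows span exactly those that act linearly on the tau-functions. They also span all the master symmetries with entire coefficients of any single nonzero flow. The determination of the full algebra extends to the non-abelian hierarchy.

*Key words:* Ablowitz–Ladik hierarchy; master symmetries; $W_{1+\infty}$ algebra; vertex operators

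*Mathematics Subject Classification:* 37K10; 17B68

## 1 Introduction

The Haar average of $\det w(U)$ over the unitary group $U(n)$ is the Toeplitz determinant built on the trigonometric moments of the weight $w$. Since only the moments matter, $w$ can be replaced by any linear functional $\mu$ on $\mathcal A=\mathbb C[z,z^{-1}]$, with moments $\mu_j=\langle\mu,z^j\rangle$. Multiplying the weight by $e^{\xi}$, where $\xi(z)=\sum_{j\ge1}(t_jz^j+s_jz^{-j})$, and using Heine's formula, one obtains the formal power series
$$
\tau_n(t,s)=\det\big(\langle\mu,z^{i-j}e^{\xi}\rangle\big)_{0\le i,j<n}
=\frac1{n!}\Big\langle\mu^{\otimes n},\prod_{i\ne j}\Big(1-\frac{z_i}{z_j}\Big)\prod_{i=1}^ne^{\xi(z_i)}\Big\rangle,\qquad\tau_0=1.\tag{1.1}
$$
Kharchev, Mironov and Zhedanov [9] and Adler and van Moerbeke [3] identified these series as the tau-functions of the semi-infinite hierarchy of Ablowitz and Ladik [1].

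To describe this hierarchy, call $\mu$ *quasi-definite* if $\tau_n(0,0)\neq0$ for all $n$. There are then unique polynomials
$$
p_n=z^n+\dots+x_n\in\mathbb C[z],\qquad q_n=z^{-n}+\dots+y_n\in\mathbb C[z^{-1}]
$$
with $\langle\mu,p_iq_j\rangle=h_i\delta_{ij}$ and $h_i\ne0$. One has $x_0=y_0=1$ and
$$
\rho_n:=1-x_ny_n=h_n/h_{n-1},\qquad n\ge1 .
$$
By a Favard theorem (see [8]), quasi-definite functionals up to a factor correspond bijectively to sequences $(x_n,y_n)_{n\ge1}$ with all $\rho_n\neq0$. We denote this phase space by $\mathcal M$. The AL hierarchy consists of the commuting vector fields induced on $\mathcal M$ by $T_k\mu_j=\mu_{j+k}$, $k\in\mathbb Z$. For instance, $T_1-T_{-1}$ is the system
$$
\dot x_n=\rho_n(x_{n+1}+x_{n-1}),\qquad\dot y_n=-\rho_n(y_{n+1}+y_{n-1}).\tag{1.2}
$$

A *vector field* will mean a formal sum $X=\sum_n\big(X(x_n)\,\partial/\partial x_n+X(y_n)\,\partial/\partial y_n\big)$ in which each coefficient is a holomorphic function of finitely many variables. The coefficients need only be germs at one point of $\mathcal M$, and no locality in $n$ is assumed. Following Fuchssteiner [6], $X$ is a *master symmetry of degree at most $m$* of a family of commuting flows if
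$$
[K_0,[K_1,\dots,[K_m,X]\dots]]=0
$$
for all $K_0,\dots,K_m$ in the family. For each flow $K$ of the family, $e^{-t\operatorname{ad}K}X$ is then a symmetry of $K$ that is polynomial of degree at most $m$ in time.

Haine and Vanderstichelen [8], adapting an idea of Haine and Semengue [7], studied the master symmetries of degree one
$$
V_k\mu_j=(j+k)\mu_{j+k},\qquad k\in\mathbb Z .
$$
They obtained Lax pairs for them on a generalization of the matrices of Cantero, Moral and Velázquez [5]. They also proved that $V_k\tau_n=L_k^{(n)}\tau_n$. Here, with $\partial_j=\partial/\partial t_j$, $\bar\partial_j=\partial/\partial s_j$ and $k\ge1$,
$$
L_k^{(n)}=\sum_{j\ge1}jt_j\partial_{j+k}-\sum_{j>k}js_j\bar\partial_{j-k}+\sum_{j=1}^{k-1}(\partial_j-js_j)\partial_{k-j}+n(\partial_k-ks_k).\tag{1.3}
$$
The operator $-L^{(n)}_{-k}$ is obtained by exchanging $t$ and $s$ in (1.3), and $L_0^{(n)}=\sum_j j(t_j\partial_j-s_j\bar\partial_j)$. Their proof uses Schur function expansions, and they asked for one based on vertex operators.

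On the doubly infinite lattice, Zhang and Chen [14] constructed a centerless Kac–Moody–Virasoro algebra of symmetries. More recently, Liu, Wang and Zhang [10] obtained Virasoro symmetries, indexed by $k\ge-1$, that act linearly on the tau-function of an extended AL hierarchy. These works construct particular families of symmetries. Our aim is to find all the master symmetries of the semi-infinite hierarchy, and to see what singles out the Virasoro fields among them.

To a linear operator $P$ on $\mathcal A$ we attach the vector field $W_P$ given by
$$
W_P\langle\mu,\varphi\rangle=\langle\mu,P\varphi\rangle,\qquad\varphi\in\mathcal A .\tag{1.4}
$$
Put $\theta=z\,\mathrm d/\mathrm dz$, and let $\mathcal D$ be the algebra of differential operators spanned by the $z^k\theta^m$, $k\in\mathbb Z$, $m\ge0$. As a Lie algebra it is $W_{1+\infty}$ without its central extension. The flows of the hierarchy are the fields $W_a$ with $a\in\mathcal A$. In particular $T_k=W_{z^k}$, while $V_k=W_{z^k(\theta+k)}$.

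The closest earlier classification concerns the Klein–Gordon equation $\partial_1\bar\partial_1u=u$, which $\tau_1$ satisfies. Opanasenko and Popovych [12], using a theorem of Shapovalov and Shirokov [13], showed that its generalized symmetries are linear, up to the addition of solutions. The algebra of linear symmetries that they found is isomorphic to $\mathcal D$. This is the counterpart of part 1) below for the pair $T_1,T_{-1}$ acting on unnormalized moments. On $\mathcal M$, however, the brackets are only known to vanish up to functional multiples of the scaling field, and these terms have to be removed. Our argument does so for any two independent flows, and does not use [12, 13].

Section 2 contains some divisibility properties of the bi-orthogonal polynomials. The Lax pairs are derived in Section 3. Section 4 treats the tau-functions and includes the vertex operator proof requested in [8]. The classification is carried out in Section 5. The following theorem collects the results in the scalar case.

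**Theorem 1.1.**

1) *The master symmetries of finite degree of the semi-infinite AL hierarchy are exactly the fields $W_P$, $P\in\mathcal D$. They form a Lie algebra isomorphic to $\mathcal D/\mathbb C$, and the degree of $W_P$ is the order of $P$. The same holds if the hierarchy is replaced by two flows $W_a,W_b$ such that $1,a,b$ are linearly independent and $\mathbb C(a,b)=\mathbb C(z)$, for example by $T_1,T_{-1}$.*

2) *On the CMV matrices $A_1,A_2$, the field $W_P$ has the Lax form*
$$
W_PA_1=[A_1,B_{--}],\qquad W_PA_2=\big[A_2,(hB^Th^{-1})_{--}\big].\tag{1.5}
$$
*Here $h=\operatorname{diag}(h_n)$, the subscript $--$ denotes the strictly lower triangular part, and $B$ is linear in $P$ and given by (3.1).*

3) *On the tau-functions, for $n\ge1$ and with $[z]=(z,z^2/2,z^3/3,\dots)$,*
$$
W_P\tau_n=\Big\langle\mu,\;P\Big(e^{\xi(z)}\tau_{n-1}\big(t-[z^{-1}],s-[z]\big)\Big)\Big\rangle .\tag{1.6}
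$$

4) *For $P\in\mathcal D$ the following are equivalent:*

- (a) *$W_P$ is a linear combination of the $T_k$ and $V_k$;*
- (b) *the coefficients of $W_P$ are polynomials in the $x_n,y_n$;*
- (c) *for some $n\ge2$ there is a linear operator $L$ on $\mathbb C[[t,s]]$ such that $W_P\tau_n-L\tau_n\in\mathbb C\tau_n$ for every quasi-definite $\mu$.*

5) *If a vector field with entire coefficients is a master symmetry, of any finite degree, of one nonzero flow of the hierarchy, then it is a linear combination of the $T_k$ and $V_k$.*

## 2 Divisibility properties of the Laurent polynomials and CMV matrices

The polynomials $p_n,q_n$ obey the Szegő recurrences
$$
p_{n+1}=zp_n+x_{n+1}z^nq_n,\qquad q_{n+1}=z^{-1}q_n+y_{n+1}z^{-n}p_n.\tag{2.1}
$$
Write $\varphi^*(z)=\varphi(z^{-1})$, and define column vectors $f=(f_n)_{n\ge0}$ and $g=(g_n)_{n\ge0}$ by
$$
f_{2n}=z^nq_{2n},\quad f_{2n+1}=z^{-n}p_{2n+1},\quad g^*_{2n}=z^{-n}p_{2n},\quad g^*_{2n+1}=z^nq_{2n+1}.\tag{2.2}
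$$

We use the following facts from [8, Section 2]. Both $f$ and $g$ are obtained from $(1,z,z^{-1},z^2,z^{-2},\dots)^T$ by lower triangular matrices with unit diagonal, and
$$
\langle\mu,f(g^*)^T\rangle=h.\tag{2.3}
$$
The CMV matrices are defined by $zf=A_1f$ and $zg=A_2g$. They and their inverses are pentadiagonal, and $(A_1)_{nn}=-x_{n+1}y_n$.

Let $\mathcal P=\mathbb C[x_n,y_n:n\ge1]$, and let $J\subset\mathcal P$ be the ideal generated by all the $\rho_n$. Modulo $J$, each $x_n$ is invertible with inverse $y_n$. Put $\zeta_n=-x_{n+1}/x_n$ for $n\ge0$.

**Lemma 2.1.** *Normalize $\mu_0=1$, so that $h_n=\rho_1\cdots\rho_n$.*

(i) *The moments and the entries of $A_1^{\pm1}$ belong to $\mathcal P$.*

(ii) *For $\varphi\in\mathcal P[z,z^{-1}]$, both $\langle\mu,\varphi p_n\rangle$ and $\langle\mu,\varphi q_n\rangle$ belong to $h_n\mathcal P$.*

(iii) *For $a\in\mathcal A$, one has $a(A_1)_{nn}\equiv a(\zeta_n)$ modulo $J$.*

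*Proof.* By (2.1) and triangularity, $(f_n)$ and $(g_n^*)$ are bases of the $\mathcal P$-module $\mathcal P[z,z^{-1}]$. By (2.3), the coefficient of $f_n$ in $\varphi$ is $\langle\mu,\varphi g_n^*\rangle/h_n$, and the coefficient of $g_n^*$ is $\langle\mu,\varphi f_n\rangle/h_n$. All these quotients therefore lie in $\mathcal P$. This gives (i). It also gives (ii), because $\{f_n,g_n^*\}$ is $\{p_n,q_n\}$ up to powers of $z$.

By (ii), the entry $(A_1^{\pm1})_{ij}=\langle\mu,z^{\pm1}f_ig_j^*\rangle/h_j$ lies in $(h_i/h_j)\mathcal P\subset J$ when $i>j$. Modulo $J$, the matrices $A_1^{\pm1}$ are thus upper triangular with diagonal entries $\zeta_n^{\pm1}$, and (iii) follows. ∎

The $x_n,y_n$ are rational functions of the ratios $\mu_j/\mu_0$, regular at every quasi-definite $\mu$. Together with (i), this shows that the ratios can also serve as coordinates on $\mathcal M$.

## 3 The higher master symmetries and their Lax pairs

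### 3.1 Commutation relations and degree

Let $E=T_0=\sum_j\mu_j\,\partial/\partial\mu_j$ be the Euler field. A vector field on the moments is called *linear* if it is $W_P$ for some linear operator $P$ on $\mathcal A$. Linear fields commute with $E$, so they descend to $\mathcal M$.

**Proposition 3.1.**

(i) *$[W_P,W_Q]=W_{[P,Q]}$.*

(ii) *A vector field on the moments that annihilates all the ratios $\mu_j/\mu_0$ has the form $GE$ for a function $G$. If the field is linear, then $G$ is constant. In particular, $W_P$ vanishes on $\mathcal M$ if and only if $P\in\mathbb C$.*

(iii) *If $P\in\mathcal D\setminus\mathbb C$ has order $m$, then $W_P$ is a master symmetry of degree exactly $m$, both for the hierarchy and for any pair $W_a,W_b$ with $1,a,b$ linearly independent.*

*Proof.* Part (i) follows from $W_PW_Q\langle\mu,\varphi\rangle=\langle\mu,PQ\varphi\rangle$.

If $Y$ annihilates the ratios, then $Y\mu_j=G\mu_j$ with $G=Y\mu_0/\mu_0$. Choose $j$ so that $G$ does not depend on $\mu_j$. Then $G=\partial(Y\mu_j)/\partial\mu_j$, which is constant if $Y$ is linear. This proves (ii).

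A commutator with an element of $\mathcal A$ lowers the order, so the degree in (iii) is at most $m$. Suppose $m\ge1$, and let $\sigma\theta^m$ be the leading term of $P$. Then
$$
(\operatorname{ad}a)^mP=(-1)^mm!\,\sigma\,(\theta a)^m,\qquad
(\operatorname{ad}a)^{m-1}(\operatorname{ad}b)P=(-1)^mm!\,\sigma\,(\theta a)^{m-1}(\theta b).
$$
These are nonzero Laurent polynomials whose ratio is not constant. By (ii), at least one of them defines a nonzero field on $\mathcal M$. ∎

### 3.2 The action on the CMV matrices

Define lower triangular matrices $\Theta_1,\Theta_2$ by $\theta f=\Theta_1f$ and $\theta g=\Theta_2g$.

**Theorem 3.2.** *For $P=z^k\theta^m$, the Lax equations (1.5) hold with*
$$
\boxed{\,B=\sum_{j=0}^m\binom mj\,\Theta_1^{\,m-j}A_1^k\,\big(-h\Theta_2^Th^{-1}\big)^j.}\tag{3.1}
$$
*Moreover, $W_Ph_n=B_{nn}h_n$.*

*Proof.* Since $\Theta_1$ and $A_1^k$ have finitely many nonzero entries in each row, every entry of $B$ is a finite sum. We have $\theta g^*=-\Theta_2g^*$. Leibniz's rule and (2.3) therefore give
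$$
\big\langle\mu,P\big(f(g^*)^T\big)\big\rangle=\sum_{j=0}^m\binom mj\Theta_1^{m-j}A_1^k\,h\,(-\Theta_2^T)^j=Bh .
$$
The leading coefficients of $f_n$ and $g_n$ are fixed. Hence $W_Pf=U_1f$ and $W_Pg=U_2g$ with $U_1,U_2$ strictly lower triangular. Applying $W_P$ to (2.3) yields
$$
W_Ph=Bh+U_1h+hU_2^T .
$$
The diagonal of this identity is the formula for $W_Ph_n$. Its two strictly triangular parts give $U_1=-B_{--}$ and $U_2=-(hB^Th^{-1})_{--}$. Finally, differentiating $zf=A_1f$ and $zg=A_2g$ gives $W_PA_i=[U_i,A_i]$. ∎

The cases $m=0$ and $m=1$ are the Lax pairs of [8]. For $m\ge2$, formula (3.1) contains products of lower and upper triangular factors. Mixed generators of this kind were considered for the semi-infinite 2-Toda lattice by Adler and van Moerbeke [2]. The binomial combination (3.1) preserves the Toeplitz reduction.

### 3.3 The action on the variables $x_n$, $y_n$

**Proposition 3.3.** *For $n\ge1$,*
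$$
W_Px_n=-\frac{\langle\mu,P(z^{1-n}p_np_{n-1})\rangle}{h_{n-1}},\qquad
W_Py_n=-\frac{\langle\mu,P(z^{n-1}q_nq_{n-1})\rangle}{h_{n-1}}.\tag{3.2}
$$
*These expressions lie in $\mathcal P$ if $P\in\mathcal D$ has order at most one. For $a\in\mathcal A$,*
$$
W_ax_n\in\rho_n\mathcal P,\qquad W_a\rho_n=\big(a(A_1)_{nn}-a(A_1)_{n-1,n-1}\big)\rho_n.\tag{3.3}
$$

*Proof.* Differentiating $\langle\mu,p_nz^{-j}\rangle=0$ for $0\le j<n$ shows that
$$
\langle\mu,(W_Pp_n)\varphi\rangle=-\langle\mu,P(p_n\varphi)\rangle
$$
for all $\varphi$ in the span of $1,z^{-1},\dots,z^{1-n}$. Take $\varphi=z^{1-n}p_{n-1}$. It satisfies $\langle\mu,z^i\varphi\rangle=h_{n-1}\delta_{i0}$ for $0\le i<n$, so the left side is $h_{n-1}W_Px_n$. The formula for $y_n$ is symmetric.

If $P$ has order at most one, then $P(z^{1-n}p_np_{n-1})$ lies in the ideal of $\mathcal P[z,z^{-1}]$ generated by $p_n$ and $p_{n-1}$. If $P=a$, it is a multiple of $p_n$. The same is true with $q$ in place of $p$, so Lemma 2.1(ii) gives both divisibility statements. The formula for $W_a\rho_n$ follows from Theorem 3.2, where now $B=a(A_1)$. ∎

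For example, $P=\theta^2$ gives $\dot\mu_j=j^2\mu_j$. Its first components are
$$
\dot x_1=x_1,\qquad\dot y_1=y_1,\qquad\dot x_2=4x_2-\frac{2x_1(x_1-y_1x_2)}{1-x_1y_1}.
$$
This master symmetry of degree two is regular on $\mathcal M$, but has a pole along $\rho_1=0$.

## 4 Vertex operators and the action on the tau-functions

As in [8], a vector field acts on $\tau_n(t,s)$ through the initial moments $\mu_j$, at fixed $t$ and $s$.

### 4.1 A bilinear formula

Let $\mathcal B$ be the space of series $F\in\mathbb C[[t,s]]$ for which $F(t-[u],s-[v])$ is a polynomial in $u$ and $v$. For $F\in\mathcal B$, put
$$
\Gamma(z)F=e^{\xi(z)}F\big(t-[z^{-1}],s-[z]\big).
$$
This is a power series in $t,s$ with coefficients in $\mathcal A$. The operator $\Gamma$ and the first identity in (4.1) are due to Adler and van Moerbeke [3].

**Theorem 4.1.** *For every functional $\mu$, every $P\in\mathcal D$ and every $n\ge1$,*
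$$
n\tau_n=\langle\mu,\Gamma\tau_{n-1}\rangle,\qquad W_P\tau_n=\langle\mu,P\,\Gamma\tau_{n-1}\rangle.\tag{4.1}
$$

*Proof.* The shift $(t,s)\mapsto(t-[u],s-[v])$ multiplies $e^{\xi(z_i)}$ by $(1-uz_i)(1-v/z_i)$. Hence $\tau_{n-1}\in\mathcal B$, and $\Gamma(z_n)$ turns the integrand of (1.1) in $n-1$ variables into the one in $n$ variables. This gives the first identity. By symmetry of the integrand, the derivative of $\tau_n$ in the direction of a functional $\nu$ is
$$
\partial_\nu\tau_n=\langle\nu,\Gamma\tau_{n-1}\rangle.\tag{4.2}
$$
Taking $\nu=\mu\circ P$ gives the second identity. ∎

The functional $\mu$ can be eliminated from this formula. Indeed $\langle\mu,z^je^\xi\rangle=T_j\tau_1$, which equals $\partial_j\tau_1$, $\tau_1$ or $\bar\partial_{-j}\tau_1$ according as $j>0$, $j=0$ or $j<0$. With $\eta=\sum_jj(t_jz^j-s_jz^{-j})$, we obtain
$$
W_{z^k\theta^m}\tau_n=\sum_{j\in\mathbb Z}(T_j\tau_1)\oint z^{k-j}(\theta+\eta)^m\,\tau_{n-1}\big(t-[z^{-1}],s-[z]\big)\frac{\mathrm dz}{2\pi iz}.
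$$
Thus every $W_P$ acts by an operator that is bilinear in $\tau_1$ and $\tau_{n-1}$.

### 4.2 Operators of order one

A relation of the following form appears in [3] for a different family of Virasoro operators. The advantage of the operators (1.3) is that $L_k^{(0)}1=0$ for every $k$.

**Lemma 4.2.** *The operators $L_k^{(n)}$ preserve $\mathcal B$, and on this space*
$$
L_k^{(n+1)}\Gamma-\Gamma L_k^{(n)}=z^k(\theta+k)\Gamma,\qquad k\in\mathbb Z.
$$

*Proof.* On $F(t-[u],s-[v])$, the sums $\sum_ju^j\partial_j$ and $\sum_jv^j\bar\partial_j$ act as $-u\,\partial/\partial u$ and $-v\,\partial/\partial v$. This shows that the infinite sums in $L_k^{(n)}$ preserve $\mathcal B$, and the remaining terms clearly do. It also gives
$$
\theta\Gamma=\eta\,\Gamma+\sum_{j\ge1}\big(z^{-j}\Gamma\partial_j-z^j\Gamma\bar\partial_j\big),
$$
where such sums are performed before setting $u=z^{-1}$ and $v=z$. We also have
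$$
[\partial_j,\Gamma]=[js_j,\Gamma]=z^j\Gamma,\qquad[\bar\partial_j,\Gamma]=[jt_j,\Gamma]=z^{-j}\Gamma.
$$
The case $k=0$ follows at once.

For $k\ge1$, put $\Sigma=\sum_{j=1}^{k-1}z^{k-j}\Gamma\partial_j$ and $\Sigma'=\sum_{j=1}^{k-1}js_jz^{k-j}\Gamma$. Then
$$
\begin{aligned}
\Big[\sum_{j\ge1}jt_j\partial_{j+k}-\sum_{j>k}js_j\bar\partial_{j-k},\Gamma\Big]&=z^k\theta\Gamma-\Sigma+\Sigma'-\Gamma\partial_k+ks_k\Gamma,\\
\Big[\sum_{j=1}^{k-1}\partial_j\partial_{k-j},\Gamma\Big]&=2\Sigma+(k-1)z^k\Gamma,\\
\Big[-\sum_{j=1}^{k-1}js_j\partial_{k-j},\Gamma\Big]&=-\Sigma-\Sigma',\\
(n+1)(\partial_k-ks_k)\Gamma-n\Gamma(\partial_k-ks_k)&=\Gamma\partial_k+z^k\Gamma-ks_k\Gamma.
\end{aligned}
$$
The four lines add up to the assertion. Negative $k$ follow from the symmetry $t\leftrightarrow s$, $z\leftrightarrow z^{-1}$. ∎

**Corollary 4.3** (Haine–Vanderstichelen [8]). *$V_k\tau_n=L_k^{(n)}\tau_n$ for all $k\in\mathbb Z$ and $n\ge0$.*

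*Proof.* Both sides vanish for $n=0$. By (4.1), Lemma 4.2 and induction on $n$,
$$
nL_k^{(n)}\tau_n=\langle\mu,\Gamma V_k\tau_{n-1}\rangle+\langle\mu,z^k(\theta+k)\Gamma\tau_{n-1}\rangle=V_k\langle\mu,\Gamma\tau_{n-1}\rangle=nV_k\tau_n.\qquad∎
$$

### 4.3 Operators of higher order

**Theorem 4.4.** *Let $P\in\mathcal D$ have order $m\ge2$, and let $n\ge2$. There is no linear operator $L$ on $\mathbb C[[t,s]]$ such that $W_P\tau_n-L\tau_n\in\mathbb C\tau_n$ for every quasi-definite $\mu$.*

*Proof.* Suppose that $L$ exists. Choose distinct points $z_1,\dots,z_{n-1}\in\mathbb C^*$ such that the leading coefficient of $P$ does not vanish at $z_1$. Let $\mu=\sum_iw_i\delta_{z_i}$, where all $w_i\neq0$ and $\delta_c$ is evaluation at $c$. By (1.1), at this functional $\tau_n=0$, $\tau_{n-1}\ne0$ and
$$
\Gamma\tau_{n-1}=\tau_{n-1}\,e^{\xi}\psi,\qquad\psi(z)=\prod_{i=1}^{n-1}(1-z_i/z)(1-z/z_i).
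$$

If $\nu$ is quasi-definite, then so is $\mu+\varepsilon\nu$ for all but countably many $\varepsilon$. Along this line, the exterior product $(W_P\tau_n-L\tau_n)\wedge\tau_n$ over $\mathbb C$ is a polynomial in $\varepsilon$, so it vanishes identically. By (4.2), the coefficient of $\varepsilon$ gives, at $\mu$,
$$
W_P\tau_n\wedge\big(\tau_{n-1}\langle\nu,e^\xi\psi\rangle\big)=0 .
$$
The same remark about lines shows that quasi-definite functionals span all functionals. We may therefore take $\nu=\delta_c$ for any $c\in\mathbb C^*$. The series $e^{\xi(c)}$ are pairwise non-proportional, so $W_P\tau_n=0$ at $\mu$.

By (4.1), this means that $\sum_iw_i\,P(e^\xi\psi)(z_i)=0$. The weights are arbitrary, so $P(e^\xi\psi)(z_1)=0$. Reading off the coefficients of $1$, $t_j$ and $s_j$, we find $P(\varphi\psi)(z_1)=0$ for all $\varphi\in\mathcal A$. But for $\varphi=(z-z_1)^{m-2}$, the product $\varphi\psi$ has a zero of order exactly $m$ at $z_1$. Then $P(\varphi\psi)(z_1)\ne0$, a contradiction. ∎

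## 5 The classification of the master symmetries

In Sections 5.1 and 5.2, we fix $a,b\in\mathcal A$ with $1,a,b$ linearly independent. We write $\mathcal O$ for the ring of germs, at a fixed quasi-definite functional, of holomorphic functions of finitely many moments.

### 5.1 Three algebraic lemmas

Let $R=\mathbb C[\alpha,\beta]$. We let $\alpha,\beta$ act on $\mathcal A$ as multiplication by $a,b$, and on $\mathcal O$ as $W_a,W_b$. On a tensor product over $\mathbb C$ of $R$-modules, they act by Leibniz's rule.

**Lemma 5.1.** *For every $R$-module $M$, the module $M\otimes\mathcal A^{\otimes3}$ is flat. In particular, nonzero elements of $R$ act injectively on it, and $\beta\omega_1=\alpha\omega_2$ implies that $\omega_1=\alpha\omega$ and $\omega_2=\beta\omega$ for some $\omega$.*

*Proof.* Put $\gamma(z)=(a(z),b(z))$. The module structure of $\mathcal A^{\otimes3}$ comes from the morphism
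$$
(\mathbb C^*)^3\to\mathbb C^2,\qquad(z_1,z_2,z_3)\mapsto\gamma(z_1)+\gamma(z_2)+\gamma(z_3).
$$
Suppose that a fibre had a component of dimension at least two. This component would project dominantly onto two of the coordinates, say $z_1,z_2$. Then $\gamma(z_1)+\gamma(z_2)$ would be confined to a curve. This is impossible: $a'$ and $b'$ are linearly independent, so the Jacobian $a'(z_1)b'(z_2)-a'(z_2)b'(z_1)$ is not identically zero.

All nonempty fibres thus have pure dimension one. A morphism between smooth varieties whose fibres all have the expected dimension is flat [11, Theorem 23.1]. So $\mathcal A^{\otimes3}$ is flat, and by the Govorov–Lazard theorem it is a direct limit of free modules.

If $(e_i)$ is a $\mathbb C$-basis of $M$, then $\alpha^r\beta^l(e_i\otimes1)$ equals $e_i\otimes\alpha^r\beta^l$ up to terms of lower degree in the second factor. Hence $M\otimes R$ is free on the $e_i\otimes1$. It follows that $M\otimes\mathcal A^{\otimes3}$ is a direct limit of free modules, and so is flat. The last two assertions are exactness properties of $R$, which flat modules inherit. ∎

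Call a germ *quadratic* if it is a polynomial of degree at most two in the moments.

**Lemma 5.2.**

(i) *If $F\in\mathcal O$ and $Q(W_a,W_b)F$ is quadratic for some nonzero $Q\in R$, then $F$ is quadratic.*

(ii) *Let $G_1,G_2\in\mathcal O$ satisfy $EG_1=EG_2=0$, and suppose that $W_bG_1-W_aG_2$ is constant. Then there is $G\in\mathcal O$ such that $EG$, $G_1-W_aG$ and $G_2-W_bG$ are all constant.*

*Proof.* Define $d:\mathcal O\to\mathcal O\otimes\mathcal A$ by $dF=\sum_j(\partial F/\partial\mu_j)\otimes z^j$. Since $[\partial/\partial\mu_j,T_k]=\partial/\partial\mu_{j-k}$, this map is $R$-linear. So are its iterates $d^r:\mathcal O\to\mathcal O\otimes\mathcal A^{\otimes r}$. In (i) we have $Q\,d^3F=0$, whence $d^3F=0$ by Lemma 5.1.

In (ii) we have $\beta\,d^3G_1=\alpha\,d^3G_2$. Lemma 5.1 provides $\omega$ with $d^3G_1=\alpha\omega$ and $d^3G_2=\beta\omega$. The tensors $\alpha\omega$ and $\alpha\,d\omega=d^4G_1$ are symmetric. Now $\alpha$ commutes with permutations of the factors $\mathcal A$, and it is injective by Lemma 5.1 with $M=\mathcal O$ and $M=\mathcal O\otimes\mathcal A$. Hence $\omega$ and $d\omega$ are symmetric. Only finitely many variables are involved, so the Poincaré lemma gives $\omega=d^3G$ for some $G\in\mathcal O$. Thus $G_1-W_aG$ and $G_2-W_bG$ are quadratic.

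It follows that $W_a(EG)=E(W_aG-G_1)$ is quadratic, and by (i) so is $EG$. After subtracting a quadratic polynomial from $G$, we may assume that $EG$ is constant. Then $G_1-W_aG$ and $G_2-W_bG$ are polynomials annihilated by $E$, hence constants. ∎

Let $\mathcal N$ be the space of linear operators on $\mathcal A$ that are annihilated by a power of $\operatorname{ad}a$ and by a power of $\operatorname{ad}b$. It contains $\mathcal D$. The next lemma is a variant of Grothendieck's description of differential operators.

**Lemma 5.3.** *If $\mathbb C(a,b)=\mathbb C(z)$, then $\mathcal N=\mathcal D$.*

*Proof.* Let $\mathcal A\otimes\mathcal A$ act on operators by left and right multiplication. Any $P\in\mathcal N$ is annihilated by a power $I^r$ of the ideal $I=(a\otimes1-1\otimes a,\ b\otimes1-1\otimes b)$. Choose $\varphi\neq0$ such that $\varphi$ and $z\varphi$ lie in $\mathbb C[a,b]$. Then
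$$
(\varphi\otimes1)(z\otimes1-1\otimes z)=(z\varphi\otimes1-1\otimes z\varphi)-(\varphi\otimes1-1\otimes\varphi)(1\otimes z)\in I .
$$
Therefore $\varphi^r(\operatorname{ad}z)^rP=0$, and so $(\operatorname{ad}z)^rP=0$.

This last equation implies $P\in\mathcal D$, by induction on $r$. Indeed, $[z,P]\in\mathcal D$ by the induction hypothesis. Since $\operatorname{ad}z$ maps $\mathcal D$ onto itself, $[z,P-P']=0$ for some $P'\in\mathcal D$. An operator commuting with $z$ is multiplication by an element of $\mathcal A$. ∎

### 5.2 The master symmetries of two flows

**Theorem 5.4.** *The master symmetries of finite degree of the pair $W_a,W_b$ on $\mathcal M$ are exactly the fields $W_P$ with $P\in\mathcal N$.*

*Proof.* These fields are master symmetries by Proposition 3.1(i). For the converse we use induction on the degree, giving the zero field degree $-1$.

Let $X$ be a master symmetry. By the induction hypothesis, $[W_a,X]=W_{P_1}$ and $[W_b,X]=W_{P_2}$ on $\mathcal M$, with $P_1,P_2\in\mathcal N$. Lift $X$ to the moments by
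$$
\tilde X\mu_0=0,\qquad\tilde X\mu_j=\mu_0\,X(\mu_j/\mu_0).
$$
This lift commutes with $E$. By Proposition 3.1(ii),
$$
[W_a,\tilde X]=W_{P_1}+G_1E,\qquad[W_b,\tilde X]=W_{P_2}+G_2E,
$$
where $EG_1=EG_2=0$. Since $W_a$ and $W_b$ commute, the Jacobi identity gives
$$
(W_bG_1-W_aG_2)E=W_{[a,P_2]-[b,P_1]}.
$$
By Proposition 3.1(ii) again, $W_bG_1-W_aG_2$ is constant.

Take $G$ from Lemma 5.2(ii), and replace $\tilde X$ by the lift $Y=\tilde X-GE$. There are constants $c_0,c_1,c_2$ such that
$$
[E,Y]=c_0E,\qquad[W_a,Y]=W_{P_1+c_1},\qquad[W_b,Y]=W_{P_2+c_2}.\tag{5.1}
$$
In particular, for some $r$, all $r$-fold brackets of $Y$ with $W_a,W_b$ vanish on the space of moments.

We now show that $Y$ is linear. Identify it with the linear map $F:\mathcal A\to\mathcal O$ given by $F(\varphi)=Y\langle\mu,\varphi\rangle$. Four commuting operators act on such maps. We denote composition with $W_a,W_b$ on the left by $\alpha_1,\beta_1$, and composition with multiplication by $a,b$ on the right by $\alpha_2,\beta_2$. The brackets with $W_a$ and $W_b$ correspond to $\alpha_1-\alpha_2$ and $\beta_1-\beta_2$.

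Choose a nonzero $Q\in R$ with $Q(a,b)=0$. Then
$$
Q(\alpha_1,\beta_1)=Q(\alpha_1,\beta_1)-Q(\alpha_2,\beta_2)
$$
lies in the ideal generated by $\alpha_1-\alpha_2$ and $\beta_1-\beta_2$. Hence $Q(W_a,W_b)^rF(\varphi)=0$ for all $\varphi$, and $F(\varphi)$ is quadratic by Lemma 5.2(i).

The first equation of (5.1) reads $(E-1)F(\varphi)=c_0\langle\mu,\varphi\rangle$. So the homogeneous parts of $F(\varphi)$ of degrees zero and two vanish. Thus $Y=W_P$ for a linear operator $P$, and $P\in\mathcal N$ by (5.1). ∎

**Remark 5.5.** Some hypotheses on the flows are needed to obtain $\mathcal D$. For $a=z^2$ and $b=z^{-2}$, the operator $\varphi(z)\mapsto\varphi(-z)$ lies in $\mathcal N\setminus\mathcal D$.

A single flow can even have nonlinear symmetries. For equation (1.2) we have $a=z-z^{-1}$, and $\mathcal A$ is free over $\mathbb C[a]$ with basis $1,z$. Given any $F\in\mathcal O$ with $EF=F$, the formulas
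$$
Y\langle\mu,a^i\rangle=0,\qquad Y\langle\mu,za^i\rangle=W_a^iF,\qquad i\ge0,
$$
define a symmetry of $W_a$ on $\mathcal M$. The next theorem shows that this freedom disappears when the coefficients are entire.

### 5.3 The entire master symmetries of one flow

The proof is a non-resonance argument of Poincaré–Dulac type, carried out along the locus where all the $\rho_n$ vanish.

**Theorem 5.6.** *Let $a\in\mathcal A$ be nonconstant. Let $X$ be a vector field whose coefficients are entire functions, each of finitely many $x_n,y_n$. If $(\operatorname{ad}W_a)^rX=0$ for some $r$, then $X=W_P$ with $P\in\mathcal D$ of order at most one.*

*Proof.* Use the coordinates $x_n\neq0$ and $\rho_n$, so that $y_n=(1-\rho_n)/x_n$. Expand the coefficients of all vector fields in powers of the $\rho_n$. Let $e_n$ be the $n$-th unit multi-index. We give the terms
$$
u(x)\rho^\kappa\frac{\partial}{\partial x_n}\qquad\text{and}\qquad u(x)\rho^{\kappa+e_n}\frac{\partial}{\partial\rho_n}
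$$
the *weight* $\kappa$ and the *level* $\sum_i\kappa_i\ge-1$. Weights add under brackets.

By (3.3) and Lemma 2.1(iii), every flow $W_b$ equals
$$
W_b^0=\sum_{n\ge1}\lambda^b_n\,\rho_n\frac{\partial}{\partial\rho_n},\qquad\lambda_n^b=b(\zeta_n)-b(\zeta_{n-1}),
$$
up to terms of positive level. For a field $Y$ of weight $\kappa$,
$$
[W_b^0,Y]=\Big(\sum_n\kappa_n\lambda_n^b\Big)Y+S_bY,\qquad S_bY:=-\sum_nY(\lambda_n^b)\,\rho_n\frac{\partial}{\partial\rho_n}.\tag{5.2}
$$
The $\lambda_n^b$ depend only on $x$, and $S_bY$ has no components along the $\partial/\partial x_n$. Therefore $S_bS_c=0$ for all $b,c\in\mathcal A$.

The $\zeta_n$ are independent variables and $a$ is nonconstant. Hence the function $\sum_n\kappa_n\lambda_n^a$ is nonzero whenever $\kappa\ne0$, since it depends on $\zeta_n$ for the largest $n$ with $\kappa_n\ne0$. It follows that $\operatorname{ad}W_a^0$ is injective on fields of weight $\kappa\neq0$. Indeed, if (5.2) vanishes for $b=a$, then $Y$ has no components along the $\partial/\partial x_n$. Then $S_aY=0$, and so $Y=0$.

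If $(\operatorname{ad}W_a)^rY=0$, then the part of $Y$ of lowest level is annihilated by $(\operatorname{ad}W_a^0)^r$. We conclude:

$(*)$ *The part of lowest level of a nonzero field annihilated by $(\operatorname{ad}W_a)^r$ has weight zero.*

Thus $X$ is the sum of a field $X^0$ of weight zero and terms of positive level. For $b,c\in\mathcal A$, put $Y=[W_b,[W_c,X]]$. Since the flows commute, $Y$ is annihilated by $(\operatorname{ad}W_a)^r$. It has no terms of negative level, and its part of level zero is $S_bS_cX^0=0$. By $(*)$, $Y=0$.

Hence $X$ is a master symmetry of degree at most one of the whole hierarchy. Apply Theorem 5.4, Lemma 5.3 and Proposition 3.1(iii) to the pair $T_1,T_{-1}$. They give $X=W_P$ with $P$ of order at most one, first as germs and then everywhere by analytic continuation. ∎

### 5.4 Proof of Theorem 1.1

Part 1) follows from Proposition 3.1, Theorem 5.4 and Lemma 5.3, because a master symmetry of the hierarchy is in particular one of the pair $T_1,T_{-1}$. Parts 2) and 3) are Theorems 3.2 and 4.1.

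Condition (a) of part 4) says that $P$ has order at most one. It implies (b) by Proposition 3.3, and (b) implies (a) by Theorem 5.6. It implies (c) by Corollary 4.3, since $T_k$ acts on $\tau_n$ as $\partial_k$, $n$ or $\bar\partial_{-k}$. Conversely, (c) implies (a) by Theorem 4.4. Part 5) is Theorem 5.6. ∎

### 5.5 The non-abelian hierarchy

Now let the $\mu_j$ be $N\times N$ matrices whose block Toeplitz determinants are all nonzero. The flows $T_k\mu_j=\mu_{j+k}$ then lead to the non-abelian AL hierarchy; see Cafasso [4]. The monic matrix polynomials with coefficients on the left are unchanged under $\mu\mapsto\mu C$, $C\in GL_N$. We take as phase space the quotient $\mathcal M_N$ by this action, with coordinates $\mu_j\mu_0^{-1}$. Extend (1.4) linearly by
$$
W_{P\otimes C}\langle\mu,\varphi\rangle=C^T\langle\mu,P\varphi\rangle,\qquad C\in\mathrm{Mat}_N .
$$
Proposition 3.1(i) remains valid.

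**Theorem 5.7.** *Let $a,b$ be as in part 1) of Theorem 1.1. The master symmetries of finite degree on $\mathcal M_N$, of the pair $W_a,W_b$ or of the whole hierarchy, are exactly the fields $W_P$ with $P\in\mathcal D\otimes\mathrm{Mat}_N$. They form the Lie algebra $(\mathcal D\otimes\mathrm{Mat}_N)/\mathbb C$.*

*Proof.* These fields are master symmetries because a bracket with a flow lowers the order. For the converse, note that the linear functions of the moments now form a direct sum of $N^2$ copies of $\mathcal A$. Lemmas 5.1 and 5.2 therefore still hold.

The fields annihilating all $\mu_j\mu_0^{-1}$ are the fields $E_G:\mu_j\mapsto\mu_jG$, with $G$ a matrix of functions. They satisfy $[W_a,E_G]=E_{W_aG}$. If $E_G$ has linear coefficients, then $G$ is constant, by the argument of Proposition 3.1(ii).

We can thus repeat the induction of Theorem 5.4, with $\tilde X\mu_j=X(\mu_j\mu_0^{-1})\mu_0$, with $E_G$ in place of $GE$, and with Lemma 5.2(ii) applied to each matrix entry. It produces a lift $Y$ of $X$ that has linear coefficients and is annihilated by powers of $\operatorname{ad}W_a$ and $\operatorname{ad}W_b$.

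For a constant matrix $C$, the field $[Y,E_C]$ has linear coefficients and vanishes on $\mathcal M_N$. So it equals $E_{\delta(C)}$ with $\delta(C)$ constant. The map $\delta$ is a derivation of $\mathfrak{gl}_N$ that annihilates the identity matrix, hence $\delta=\operatorname{ad}C_0$ for some $C_0$.

The lift $Y-E_{C_0}$ commutes with all right multiplications. It is therefore $W_P$ for some $P\in\operatorname{End}(\mathcal A)\otimes\mathrm{Mat}_N$. The entries of $P$ lie in $\mathcal N$, which equals $\mathcal D$ by Lemma 5.3. This completes the induction. Finally, if $W_P$ vanishes on $\mathcal M_N$, then $W_P=E_C$ with $C$ constant and central, so $P$ is a scalar. ∎

We leave open the non-abelian analogues of parts 4) and 5) of Theorem 1.1.
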